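# Stable Oscillons in Vibrated Sand at Arbitrarily Weak Hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized subharmonic waves are studied in the continuum model of Eggers and Riecke for a granular layer driven by periodic impacts. In this model such oscillons have been obtained only numerically, and only for strong hysteresis. We prove that they exist and are stable when both hysteretic terms are arbitrarily small. For an open set of parameters the oscillon is exponentially attracting in every sufficiently long periodic container, and spectrally stable on the infinite line. It alternates between a triangular heap and a triangular crater. The localization is due to fast diffusion of the layer thickness, which suppresses long waves and binds four fronts together. The width obeys a cube-root law with no adjustable constant.

## I. Introduction

A vertically vibrated layer of grains can sustain an isolated excitation while the rest of the layer stays flat. This "oscillon" is a peak after one cycle of the plate and a crater after the next [1]. Explaining why it neither spreads nor dies out has become a standard test for continuum theories of granular motion [2].

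Most of what is understood comes from order-parameter equations. In Swift–Hohenberg models the edge of an oscillon is pinned by the underlying pattern, over a parameter range that shrinks exponentially as the hysteresis weakens [3]. In the model of Tsimring and Aranson [4] the waves expel material, which changes their damping. A conserved field of this kind can localize even supercritical patterns [5–7]. Oscillons also occur in period-doubling maps with a prescribed spatial filter [8]. Small-amplitude oscillons have been constructed rigorously in the forced Ginzburg–Landau equation [9], and asymptotically in a periodically forced model equation [10].

Eggers and Riecke [11] worked instead with the thickness and velocity of the layer and resolved the individual impacts. They solved the linear problem and found a stable oscillon numerically. To obtain it they needed a friction twenty times larger on a flat surface than on a steep one, and a viscosity seven times larger at rest than in motion. They found no oscillons for moderate hysteresis. We know of no proof of existence or stability for their equations, and of no later evidence that strong hysteresis can be avoided in them.

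The goal here is to settle both points. The excess friction can be arbitrarily small, and the excess viscosity can be omitted. The argument draws on two established ideas: long-range inhibition can bind fronts [12,13], and well-separated fronts can be reduced to their positions [14]. What is new is that the sand equations generate this inhibition themselves, and that the resulting state can be controlled in the full, impulsively driven system, uniformly in the container size.

Section II introduces the equations and states the result. Section III treats the flat layer and its response to forcing. Section IV constructs the oscillon, first in a limiting equation and then in the full model. Section V discusses the width law and the scope of the theorem.

## II. The model

In units of the mean thickness and of gravity, the thickness $h$ and horizontal velocity $v$ obey [11]

$$
\begin{aligned}
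h_t+(hv)_x&=(D_1h^\alpha h_x)_x,\\
v_t+vv_x&=-\frac{\gamma(t)h_x}{\sqrt{1+h_x^2}}-B_0\big(1+B_1e^{-h_x^2/\kappa^2}\big)v+\big[D_2h^\alpha(1+\eta e^{-v^2/v_f^2})v_x\big]_x ,
\end{aligned}\tag{1}
$$

with impacts $\gamma=v_0\sum_j\delta(t-jT)$. Hysteresis enters through $B_1$, which mimics an angle of repose, and $\eta$, which mimics fluidization. The oscillon of Ref. [11] has $\alpha=1$, $B_1=19$ and $\eta=6$.

We measure time in units of $T$ and length in units of $r=(D_2/B_0B_1)^{1/2}$. Put $h=1+\nu H$, $S=H_x$, $v=\kappa D_1V$, $v_f=\kappa D_1V_f$, and

$$
\epsilon=B_0B_1T,\quad b=1+\frac1{B_1},\quad \sigma=\frac{\kappa^2}{\epsilon},\quad D=\frac{\epsilon D_1}{D_2},\quad \Lambda=\frac{v_0}{D_1},\quad \nu=\kappa r .
$$

These six groups can be prescribed independently. The equations for $u=(S,V)$ are

$$
\begin{aligned}
S_t&=D(h^\alpha S-hV)_{xx},\\
V_t+\nu DVV_x&=-\epsilon(b-1+e^{-S^2})V+\epsilon\big[h^\alpha(1+\eta e^{-V^2/V_f^2})V_x\big]_x,\\
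V(j^+)&=V(j^-)-\Lambda S(1+\epsilon\sigma S^2)^{-1/2}.
\end{aligned}\tag{2}
$$

The domain is a ring $|x|\le L/2$, or the line if $L=\infty$. On a ring, $H$ is the zero-mean primitive of $S$ minus its mean; physical states have $\int S=0$. On the line, $H=\int_{-\infty}^xS$. We call the case $\nu=\eta=0$ the *reduced model*. It is symmetric under $u\to-u$.

We use the norms

$$
\|u\|_{X_\rho}=\int e^{\rho|y|}\,\|u\|_{H^1(y-1,y+1)}\,dy,\qquad X=X_0 .
$$

Then $X\subset L^1\cap H^1$, and the product of two $H^1$ functions lies in $X$. Convolution with a measure is bounded on $X_\rho$ if $e^{|\rho x|}$ is integrable against its total variation.

Two constants describe the oscillon. For $0<\sigma<1$ the function

$$
J(y)=\int_0^1e^{-ty}\,dt+\frac{\sigma y}{2}
$$

is strictly convex, with $J(0)=1$ and $J'(0)<0$. Let $y=a^2$, $a>0$, be its minimum point, and set $m_*=1-J(a^2)\in(0,1)$.

**Theorem.** *Fix any $\alpha\in\mathbb R$, $V_f>0$, $B_1>0$ and $0<\sigma<1$. There is $\iota>0$ such that the following holds for all small $K>0$. Choose $\ell_0$ with $(\ln K)^2\le\ell_0\le K^{-\iota}$, and put*

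$$
D=\frac{\ln(1/\epsilon)}{K^2},\qquad \Lambda=2+\epsilon(b-m),\qquad m=m_*-\Delta,\qquad \Delta=\frac{2m_*}{3\pi}(K\ell_0)^3 .\tag{3}
$$

*For every sufficiently small $\epsilon$ there is $\epsilon_1>0$ such that, whenever $0\le\nu,\eta<\epsilon_1$ and $1/\epsilon_1<L\le\infty$:*

1. *The flat layer is linearly stable at every nonzero wavenumber.*
2. *Equations (2) have a solution of minimal period 2 with $H$ even. Its slope and velocity decay exponentially in $|x|$, uniformly in $L$. At successive impacts*
$$H=\pm a\max(\ell_0-|x|,0)+o(\ell_0),\tag{4}$$
*uniformly in $x$. The relative error is made small by choosing $K$, then $\epsilon$, then $\epsilon_1$ small.*
3. *On a ring, every solution of the same mass that starts sufficiently close in $X$ converges exponentially to a translate of this oscillon. On the line, the linearized two-period map on $X$ has no spectrum outside the closed unit disc.*

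*These conclusions persist under small changes of all parameters, uniformly in $L$.*

No symmetry is imposed on the perturbations in part 3.

## III. Linear theory

Over one period the reduced model reads

$$
S_t=D(S-V)_{xx},\qquad V_t=\epsilon(V_{xx}-bV+f_1),\qquad V(0^+)=V(0^-)-\Lambda S(0)+\epsilon f_0,\tag{5}
$$

where $f=(f_0,f_1)=N(u)$ is given by

$$
f_0=\frac{\Lambda S}{\epsilon}\Big[1-(1+\epsilon\sigma S^2)^{-1/2}\Big]_{t=0},\qquad f_1=(1-e^{-S^2})V .\tag{6}
$$

In this section $f$ is prescribed and $L=\infty$. We keep $K$ and $m$ fixed. Until Sec. III C, the constants $c,C>0$ do not depend on $\epsilon$.

### A. Onset

For wavenumber $k$ let $d_1=Dk^2$, $d_2=\epsilon(b+k^2)$ and $s_j=e^{-d_j}$. In free flight the state $(0,1)$ evolves into $(g_t,e^{-d_2t})$, where

$$
g_t=d_1\int_0^te^{-d_1(t-\tau)-d_2\tau}d\tau=e^{-d_2t}-e^{-d_1t}+\frac{d_2}{d_1}g_t .\tag{7}
$$

For $t\le1$ we have $0\le g_t\le\min(1,d_1)$. With $g=g_1$, the map from $t=0^-$ to $t=1^-$ and its characteristic polynomial are

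$$
M=\begin{pmatrix}s_1-\Lambda g&g\\-\Lambda s_2&s_2\end{pmatrix},\qquad p(z)=(z-s_1)(z-s_2)+\Lambda gz ,
$$

in agreement with Ref. [11]. By (7),

$$
p(-1)=1-(\Lambda-1)s_2+(1+s_2+\Lambda)s_1-\Lambda d_2g/d_1 .
$$

The last term is at most $C\epsilon[(1+d_1)^{-1}+D^{-1}]$ in size. This is $o(\epsilon+s_1)$ uniformly in $k$, as one sees by treating $d_1$ above and below $\frac12\ln(1/\epsilon)$ separately. Moreover $1-(\Lambda-1)s_2\ge1-e^{-\epsilon(m+k^2)}$, and (3) gives $s_1=\epsilon^{k^2/K^2}$. Hence

$$
p(-1)\ge c\big[\min(1,\epsilon(1+k^2))+s_1\big],\qquad
\frac{p(-1)}{\epsilon}\to\begin{cases}m+k^2,&|k|>K,\\ \infty,&|k|<K.\end{cases}\tag{8}
$$

For $k\neq0$ we have $p(\pm1)>0$ and $0<s_1s_2<1$, so both multipliers lie inside the unit circle. The uniform bound on $p(-1)$ survives small changes of the coefficients, including small $\eta$. This proves part 1.

The neutral value of the driving is $\Lambda+p(-1)/g$. The same estimates locate its minimum at

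$$
k_c=K+o(1),\qquad \Lambda_c=2+\epsilon\,(b+K^2+o(1)).\tag{9}
$$

### B. Response to forcing

Let $G_zf=(S(0),S(\cdot),V(\cdot))$ be the solution of (5) with $u(1^-)=zu(0^-)$. A unit impulse of $f$, applied a time $\tau$ before the end of the period, contributes

$$
\frac{\epsilon}{p(z)}\Big((z-s_2)g_\tau+ge^{-d_2\tau},\ \ -\Lambda s_2g_\tau+(z-s_1+\Lambda g)e^{-d_2\tau}\Big)\tag{10}
$$

to $u(0^-)$. The rest of $G_zf$ follows from the bounded linear evolution, plus a direct contribution of order $\epsilon f$. We claim that for $|z|\ge1$ the vector (10) is bounded by

$$
\frac{C\epsilon}{|z+1|+p(-1)}\quad(d_1\ge1),\qquad\qquad C\quad(0<d_1\le1).\tag{11}
$$

For $d_1\ge1$, one root of $p$ has modulus at most $e^{-1/2}$. The other has the same modulus, or is real and lies in $[-1+p(-1)/2,\,1-p(1)/2]$. Since $g\ge s_2(1-s_1)$, we have $p(1)\ge1-s_1\ge c$. Thus $|p(z)|\ge c|z|(|z+1|+p(-1))$, which gives the first bound.

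For $d_1\le1$ the maximum principle lets us take $z=e^{i\vartheta}$. Then

$$
p(z)/z=p(1)-(1+s_1s_2)(1-\cos\vartheta)+i(1-s_1s_2)\sin\vartheta ,
$$

with $p(1)\ge cd_1$, $p(-1)\ge c$ and $1-s_1s_2\ge c\epsilon$. The real part is at least $cd_1$ when $|z-1|^2$ is a small multiple of $d_1$, and is bounded away from zero near $z=-1$. Away from $z=-1$ the imaginary part has modulus at least $c\epsilon|z-1|$. Hence $|p(z)|\ge c\epsilon(d_1+|z-1|)$. The bracket in (10) is $O(d_1+|z-1|)$, which gives the second bound.

Both bounds extend to a disc $|z+1|\le c_0\epsilon$, because there $|p(z)-p(-1)|\le p(-1)/2$.

Take $f$ in $\mathcal F=X\times L^2(0,1;X)$. By (8) and (11), $G_z$ is uniformly bounded into $H^1\times L^\infty(0,1;H^1)^2$. To describe its limit we use the weaker norm in which $L^\infty$ in time is replaced by $L^2$. Write $z=-1-\epsilon\lambda$, let $\Pi$ project onto wavenumbers $|k|>K$, and define

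$$
G^0_\lambda f=(-A,A,A),\qquad A=(\lambda+m-\partial_x^2)^{-1}\Pi\langle f\rangle,\qquad \langle f\rangle=f_0+\int_0^1f_1\,dt .
$$

For $z$ in the region just considered and any fixed $C_0$,

$$
\sup_{|\lambda|\le C_0}\|G_z-G_\lambda^0\|\to0,\qquad \sup_{|\lambda|\ge C_0}\|G_z\|\le \frac{C}{C_0}+o(1).\tag{12}
$$

To see this, note that a bounded multiplier supported on a set of measure $\xi$ in a fixed interval maps $L^1$ to $H^1$ with norm $O(\xi^{1/2})$. The band $d_1\le1$ has length $2D^{-1/2}$ and is therefore negligible. The second estimate now follows from (11).

For the first estimate, fix a small $\xi$ and divide the remaining wavenumbers into four ranges.

- The band $||k|-K|\le\xi$ contributes $O(\xi^{1/2})$.
- For $|k|<K-\xi$ the multiplier is $O(\epsilon/s_1)=o(1)$.
- For $|k|>1/\xi$ both multipliers are $O(\xi^2+\epsilon)$.
- For $K+\xi\le|k|\le1/\xi$ we have $p(z)=\epsilon(\lambda+m+k^2+o(1))$, $s_1\to0$, $s_2\to1$, and $g_\tau\to1$ for each $\tau>0$.

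In the last range both components of (10) tend to $-(\lambda+m+k^2)^{-1}$. The impact reverses $V$, after which $S(t)-V(t)\to0$ for each $t>0$. Dominated convergence in $t$ and $\tau$, followed by $\xi\to0$, proves (12).

### C. Long waves

Mass conservation makes one multiplier tend to $+1$ as $k\to0$. Its effect is controlled by the factor

$$
\Theta=\operatorname{diag}(\theta,1),\qquad \theta=\frac{d_1}{1+d_1}.
$$

Now fix $\epsilon$. For $|z|\ge1$, the kernel of $(z-M)^{-1}\Theta$ is a bounded multiple of $\delta(x)$ plus a function bounded by

$$
C\big(e^{-c|x|}+\gamma_ze^{-c\gamma_z|x|}\big),\qquad \gamma_z=\min(1,|z-1|^{1/2}).\tag{13}
$$

Indeed, the symbol can be singular only near $(z,k)=(1,0)$. There $M$ has a simple eigenvalue $1-c_1k^2+O(k^4)$ with $c_1>0$. At $k=0$ its left eigenvector $(1,0)$ annihilates $\Theta$. The singular part is therefore a bounded multiple of $\zeta^2/(k^2+\zeta^2)$, where $\zeta^2\simeq(z-1)/c_1$. The condition $|z|\ge1$ gives $\operatorname{Re}\zeta\ge|\zeta|/2$, so this part produces the second term of (13). The remainder is analytic in a fixed strip about the real $k$-axis and equals $z^{-1}+O(k^{-2})$ at infinity. Shifting the contour gives the first term.

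By partial fractions, (13) also holds for

$$
R(z)=(z-M^2)^{-1}\Theta .
$$

Finally, (7) expresses $g_\tau/\theta=g_\tau+g_\tau/d_1$ through heat kernels. It is a measure whose exponential moments are bounded uniformly in $\tau$. Thus, for fixed $\epsilon$, $G_zf$ is bounded in $X$ at all times, uniformly for $|z|\ge1$.

## IV. Nonlinear theory and oscillons

### A. A bound state of four fronts

A solution of the reduced model that changes sign each period satisfies $f=N(G_{-1}f)$. By (6) and (12), the limiting equation is

$$
(m-\partial_x^2)A=\Pi\,n(A),\qquad n(A)=(1-e^{-A^2})A-\sigma A^3 .\tag{14}
$$

Its solutions are the critical points on $\Pi H^1(\mathbb R)$ of

$$
E(A)=\int\Big[\tfrac12A_x^2+W(A)-\tfrac12\Delta A^2\Big]dx,\qquad W(A)=\tfrac12A^2\big[J(A^2)-J(a^2)\big].
$$

We shall find an odd critical point $A_*$ whose Hessian is nonnegative, with kernel spanned by $A_*'$.

The potential $W\ge0$ has exactly three zeros, $0$ and $\pm a$, all nondegenerate. Let $F$ be the increasing front with $F''=W'(F)$ that joins $0$ to $a$, centered by $\int xF'=0$. As $x\to-\infty$, $F\sim c_Fe^{\mu x}$ with $\mu=\sqrt{m_*}$. We use the trial functions

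$$
\chi=F(x-x_1)+F(x_2-x)-F(x-x_3)-F(x_4-x),
$$

$$
x_{2,3}=x_0\mp w/2,\qquad x_1=x_2-\ell-Ky,\qquad x_4=x_3+\ell-Ky .
$$

They describe a rising and a falling flank, of lengths $\ell\pm Ky$, separated by a gap $w$. Define $\beta$ and $w_0$ by

$$
\beta=\frac{m_*a^2K^3}{6\pi},\qquad \mu^2c_F^2e^{-\mu w_0}=\beta\ell_0^3 ,
$$

so that $a^2\Delta=4\beta\ell_0^3$. We restrict to $|\ell/\ell_0-1|\le\frac12$, $|w-w_0|\le1$ and $|y|\le1$. Then $w$ is of order $|\ln K|\ll\ell$, and $e^{-c\ell}$ is smaller than every power of $K$.

We write $\tilde O(K^j)$ for a quantity bounded by $K^j$ times a fixed power of $\ell_0$, together with two derivatives in $(x_0,\ell,w,y)$. For instance, the unprojected gradient $E'(\chi)$ is $\tilde O(K^3)$ in $L^1\cap L^2$, since it consists of $-\Delta\chi$ and overlaps of tails.

*The cost of the filter.* Let $q=\chi-\Pi\chi$. For $|k|\le K$,

$$
e^{ikx_0}\hat\chi(k)=2aKy+ika\,\ell(\ell+w)+\tilde O(K^2).
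$$

Hence $\|q\|_\infty=\tilde O(K^2)$, $\|q_x\|_2^2=\tilde O(K^5)$, and

$$
\tfrac m2\|q\|_2^2=\beta\big[\ell^2(\ell+w)^2+12y^2\big]+\tilde O(K^4).\tag{15}
$$

Orthogonality of $q$ and $\Pi\chi$, and Taylor expansion of the nonquadratic part of $E$, give

$$
E(\Pi\chi)=E(\chi)-\tfrac m2\|q\|_2^2+\int n(\chi)q\,dx+\tilde O(K^4).
$$

Substituting $n(\chi)=m\chi-\chi''-E'(\chi)$ yields

$$
E(\Pi\chi)=E(\chi)+\tfrac m2\|q\|_2^2+\tilde O(K^4).\tag{16}
$$

The residual of the trial function is

$$
\Pi E'(\Pi\chi)=\Pi\big[E'(\chi)+n(\chi)-n(\chi-q)\big]=\tilde O(K^2)\quad\text{in }L^2.\tag{17}
$$

*The inner fronts.* Put $F_1(x)=F(-x-w)$, and let $I(w)$ be the energy of $F_1-F$ at $\Delta=0$. Then

$$
E(\chi)=\text{const}+I(w)-a^2\Delta\,\ell+\tilde O(K^4),\tag{18}
$$

$$
I'(w)=\int\big[n(F-F_1)+n(F_1)-n(F)\big]F'\,dx .
$$

The bracket and its $w$-derivative are bounded by $CFF_1$, and $e^{\mu w}F_1\le Ce^{-\mu x}$. Dominated convergence and $n(F)=\mu^2F-F''$ give

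$$
e^{\mu w}I'(w)\to-c_F\mu\int n(F)e^{-\mu x}dx=-2\mu^2c_F^2,\qquad e^{\mu w}I''(w)\to2\mu^3c_F^2 .\tag{19}
$$

The inner fronts therefore repel each other.

*Reduction to the positions.* The operator $-\partial_x^2+W''(F)$ has the positive null function $F'$ and strictly positive essential spectrum. It is thus coercive on the complement of $F'$. A partition of unity varying on the scale $w$ then shows that $E''(\Pi\chi)$ is uniformly coercive in $H^1$ on functions orthogonal to the four modes $\partial\chi/\partial x_j$. The projection $\Pi$ changes these modes only by $O(K^{1/2})$.

By (17) and the implicit function theorem, there is a unique small $\phi\in\Pi H^1$, orthogonal to these modes, such that $E$ is stationary at $\Pi\chi+\phi$ in all directions orthogonal to them. It satisfies $\phi=\tilde O(K^2)$ and changes the energy by $\tilde O(K^4)$. Combining (15), (16) and (18), the reduced energy $E_r=E(\Pi\chi+\phi)$ is

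$$
E_r=\text{const}+I(w)+\beta\big[\ell^2(\ell+w)^2-4\ell_0^3\ell+12y^2\big]+\tilde O(K^4).\tag{20}
$$

We choose $\iota$ so small that the error is $o(K^3)$ in $C^2$.

The function $E_r$ is independent of $x_0$ and even in $y$. At $y=0$, (19) and (20) give

$$
\frac{(\partial_\ell E_r,\ \partial_wE_r)}{\beta\ell_0^3}=\Big(4\frac{\ell^3}{\ell_0^3}-4,\ \ 2\frac{\ell^3}{\ell_0^3}-2e^{-\mu(w-w_0)}\Big)+o(1).
$$

The leading expression has a nondegenerate zero. Hence $E_r$ has a critical point with $\ell=\ell_0(1+o(1))$, $w=w_0+o(1)$ and $y=0$. To leading order in each entry, the Hessian in $(\ell,w,y)$ is

$$
\beta\begin{pmatrix}12\ell_0^2&6\ell_0^2&0\\6\ell_0^2&2\mu\ell_0^3&0\\0&0&24\end{pmatrix},
$$

which is positive definite. This matrix is the Schur complement of the coercive block of $E''$, with the translation removed. Taking $x_0=0$, we obtain an odd solution $A_*$ of (14) whose Hessian $E''_*$ on $\Pi H^1$ is nonnegative with kernel $A_*'$. The eigenvalue zero is isolated, since the essential spectrum begins at $m+K^2$.

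The primitive of $\chi$ is $a\max(\ell-|x|,0)+O(w)$. Filtering changes it by $O(K\ell^2)$, and the primitive of $\phi$ is $O(K^{-1/2}\|\phi\|_2)$. The primitive of $A_*$ thus has the shape (4).

### B. The reduced model on the line

From now on $K$ and $\ell_0$ are fixed. The nonlinearity (6) vanishes to third order. By the product rule for $X$, it maps bounded sets of $H^1\times L^\infty(0,1;H^1)^2$ smoothly into $\mathcal F$, uniformly in $\epsilon$. On these sets $N$ and $N'$ are also Lipschitz with respect to the weaker norm of (12). Therefore $f\mapsto N(G_{-1}f)$ converges in $C^1$ on bounded sets, with bounded second derivative.

The limit map has the fixed point $(-\sigma A_*^3,\,(1-e^{-A_*^2})A_*)$. Let $N_*'$ be the limiting linearized nonlinearity there, and identify $A$ with $(-A,A,A)$. The family $\mathcal T_0(\lambda)=1-N_*'G^0_\lambda$ is a compact perturbation of the identity, and

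$$
\mathcal T_0(\lambda)^{-1}f=f+N_*'(\lambda+E_*'')^{-1}\Pi\langle f\rangle .\tag{21}
$$

Because $A_*'$ is even, $\mathcal T_0(0)$ is invertible on odd functions. The contraction principle gives an odd fixed point for small $\epsilon$, and hence a solution $u^0$ with $u^0(1^-)=-u^0(0^-)$. We also write $u^0$ for its value at $0^-$.

*Shape.* We have $S^0(0)\to-A_*$ in $H^1$. For $|k|\le K/2$, (8) and (10) give $|\hat S^0(0)|\le C\epsilon^{3/4}\min(1,d_1)$. Thus $\hat S^0(0)/k$ converges in $L^1$, and the height converges uniformly.

*Decay.* Fix $\epsilon$. By Sec. III C, $G_{-1}$ is bounded in the supremum norms with weights $\omega_j=\min(e^{4\rho|x|},j)$, uniformly in $j$, for some small $\rho>0$. Since $|f|\le C|u^0|^3$ and $u^0\to0$ at infinity uniformly in time,

$$
\|\omega_ju^0\|_\infty\le C+\tfrac12\|\omega_ju^0\|_\infty .
$$

So $u^0=O(e^{-4\rho|x|})$. Then $|f|+|f_x|\le Ce^{-8\rho|x|}(|u^0|+|u^0_x|)$, which gives $u^0\in X_{4\rho}$. Parabolic smoothing gives the same for its derivatives.

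*Spectrum.* Consider $\mathcal T_\epsilon=1-N'(u^0)G_z$. For $|z|\ge1$ and $|\lambda|\ge C_0$ with $C_0$ large, (12) makes it uniformly invertible. For $|\lambda|\le C_0$ it converges in norm to $\mathcal T_0$, and there $|z|\ge1$ implies $\operatorname{Re}\lambda\ge-\epsilon C_0^2/2$. By (21), the only singularity of $\mathcal T_0^{-1}$ in a half-plane $\operatorname{Re}\lambda>-c$ is a simple pole of rank one at zero.

We now use the operator Rouché theorem [15]: if an analytic Fredholm family on a disc is invertible on the boundary, a sufficiently small analytic perturbation preserves the total multiplicity of its singular points. Hence $\mathcal T_\epsilon$ has exactly one singular point near zero, and it is simple. Translation invariance places it at $\lambda=0$.

Let $P'$ be the linearized one-period map at $u^0$, which is also the linearization at $-u^0$. The solution of $(z-P')\varphi=\varphi_0$ is

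$$
\varphi=\varphi_1+\big(G_z\mathcal T_\epsilon^{-1}N'(u^0)\varphi_1\big)(0^-),\qquad \varphi_1=(z-M)^{-1}\varphi_0 ,
$$

where $\varphi_1$ is continued through the period by the unforced equations (5). It follows that $-1$ is a simple isolated eigenvalue of $P'$ on $X$, with spectral projection $u_x^0\,\psi(\cdot)$ for a functional $\psi$. By (13), $(z-P')^{-1}\Theta$ is uniformly bounded for $|z|>1$ away from $-1$.

We remove the translation mode from the two-period map by setting

$$
\mathcal L=P'^2-u_x^0\psi=(P'+u^0_x\psi)^2 .
$$

Partial fractions then give the central estimate

$$
\sup_{|z|>1}\big\|(z-\mathcal L)^{-1}\Theta\big\|_{X\to X}<\infty .\tag{22}
$$

On the line the spectrum reaches the unit circle, and (22) takes the place of a spectral gap.

### C. The full model in a container of any large size

Now $\epsilon$ is fixed as well.

*The period map.* On bounded subsets of $X$ or $X_\rho$, and for small $\nu,\eta$, the two-period map of (2) has the form

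$$
\Phi(u)=M^2u+\Theta\,\mathcal N(u).\tag{23}
$$

Here $\mathcal N$ is bounded in $C^2$ and differs from its reduced counterpart $\mathcal N^0$ by $O(\nu+\eta)$ in $C^1$. All bounds are uniform in $L$.

To verify this, use the energy estimate for the heat equation with weight $e^{-|x-y|}$. It bounds the weighted $L^2_tH^2_x\cap H^1_tL^2_x$ norm by the weighted $H^1$ norm of the data and $L^2$ norm of the source. Multiplying by $e^{\rho|y|}$ and integrating over $y$ gives maximal regularity in norms built like $X_\rho$, independently of $L$. The principal part of the reduced model is triangular, so the same estimate holds for its linearizations.

Since $\|H\|_\infty\le C\|S\|_X$, the terms containing $\nu$ or $\eta$ are small smooth maps into the source space. The impact is a smooth map of $X_\rho$. The implicit function theorem therefore gives the solution and the stated bounds. Applying the estimate to $tu_x$, $t^2u_{xx}$, and so on also bounds the derivatives of $\Phi(u)$ in $x$. Finally, the right-hand side of the $S$-equation is a second derivative, and $\partial_x^2=\theta(\partial_x^2-D^{-1})$. This supplies the factor $\Theta$ in (23).

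The translation mode carries the same factor. If $u$ is odd and localized, and $\tilde H$ is the primitive of $S$ that vanishes at $|x|=L/2$, then

$$
u_x=\Theta Z(u),\qquad Z(u)=(S_x-\tilde H/D,\ V_x).
$$

On the line we can thus write

$$
\mathcal L=M^2+\Theta\mathcal K,\qquad \mathcal K=(\mathcal N^0)'(u^0)-Z(u^0)\psi .
$$

The operator $\mathcal K$ is bounded from $X_{-\rho}$ to $X_\rho$. For the first term this follows from the decay of $u^0$. For the second it follows from $\psi=-\psi(P'-M)(1+M)^{-1}$. By reflection symmetry, $\psi$ vanishes on odd functions.

*Passage to a ring.* Let $\Sigma$ sum the translates of a function by multiples of $L$, with $\Sigma=1$ on the line. Functions on the ring are regarded as periodic elements of $X_{-\rho}(\mathbb R)$. Put $\mathcal L_L=M^2+\Theta\Sigma\mathcal K$. By (22),

$$
(1-\mathcal KR)^{-1}=1+\mathcal K(z-\mathcal L)^{-1}\Theta
$$

is uniformly bounded on $X_\rho(\mathbb R)$ for $|z|>1$. The inverse also exists at $z=1$, because Sec. III C shows that $R(z)\to R(1)$ as a map from $X_\rho$ to $X_{-\rho}$.

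For $|x|\le L/2$, the nonzero translates of the kernel (13) sum to $O(1/L)$, uniformly in $z$. Hence $R\Sigma-R$ has norm $O(1/L)$ from $X_\rho$ to $X_{-\rho}$, and $1-\mathcal KR\Sigma$ is uniformly invertible for large $L$. Define

$$
\mathcal G(z)=R\big[1+\Sigma(1-\mathcal KR\Sigma)^{-1}\mathcal KR\big],\qquad\text{so that}\qquad (z-\mathcal L_L)\mathcal G(z)=\Theta .\tag{24}
$$

It follows that $z-\mathcal L_L$ is invertible for $|z|>1$, and that $\mathcal G(z)$ is bounded on $X$ uniformly in $z$ and $L$. Since the kernel of $R(1)$ decays exponentially, $\mathcal G(1)$ is uniformly bounded on $X_\rho$ as well.

*Existence.* Seek $u=\Sigma u^0+\varphi$ with $\varphi\in X_\rho$ odd. By (23) and (24), $\Phi(u)=u$ holds if

$$
\varphi=\mathcal G(1)\big[\mathcal N(\Sigma u^0+\varphi)-\Sigma\mathcal N^0(u^0)-\Sigma\mathcal K\varphi\big].
$$

The translates of $u^0$ overlap exponentially weakly, and $\psi$ vanishes on odd functions. So at $\varphi=0$ the bracket and its derivative tend to zero as $\nu,\eta,1/L\to0$. The second derivative is bounded, and the contraction principle gives a solution $\varphi\to0$.

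After one period the state is close to $-u$, so the minimal period is 2. The height is uniformly close to that of $u^0$, which gives (4), and $h>0$ for small $\nu$. This proves part 2.

*Stability.* The uniform bounds on higher derivatives and interpolation give $Z(u)-\Sigma Z(u^0)\to0$ in $X$. Therefore

$$
\mathcal A:=\Phi'(u)-u_x\psi=\mathcal L_L+\Theta\,\mathcal C,\qquad \|\mathcal C\|_{X\to X}\to0 .
$$

For $|z|>1$ we have $z-\mathcal A=(z-\mathcal L_L)(1-\mathcal G\mathcal C)$. This is invertible, and

$$
(z-\mathcal A)^{-1}\Theta=(1-\mathcal G\mathcal C)^{-1}\mathcal G
$$

is uniformly bounded. Now $\Phi'(u)u_x=u_x$, and $\Phi'(u)$ and $\mathcal A$ induce the same operator on the quotient by $u_x$. Hence $\Phi'(u)$ has no spectrum in $|z|>1$, which is the claim for the line.

On a ring, $\Theta$ maps $X$ onto the closed invariant subspace $\int S=0$ of physical states. On that subspace the resolvent of $\mathcal A$ stays bounded as $|z|\downarrow1$, so its spectral radius is strictly less than one. Thus 1 is a simple eigenvalue of $\Phi'(u)$, and the rest of the spectrum lies strictly inside the unit circle. A smooth circle of fixed points of a $C^2$ map with this property attracts nearby orbits exponentially, each to a single point of the circle [16]. Applied to the translates of $u$, this proves part 3.

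Small changes of the remaining coefficients preserve the form (23) and can be absorbed into $\mathcal N$ in the same way as $\nu$ and $\eta$. This completes the proof.

## V. Discussion

Stable oscillons in the equations of Eggers and Riecke do not require strong hysteresis. They occur for every $B_1>0$, without fluidization, at a relative distance $O(\epsilon)$ below onset. The condition $\sigma<1$, that is $\kappa^2<B_0B_1T$, says only that the cubic term in (14) is destabilizing. Within the limiting equation it is also necessary. For $\sigma\ge1$ one has $A\,n(A)<0$ for $A\ne0$, and multiplying (14) by $A$ excludes nonzero solutions below onset.

The mechanism can be read from (20). On short scales the slope follows the velocity, and each impact reverses both. A flat patch and a sloping patch are then two locally stable states. They have equal energy at the Maxwell point $v_M=D_1[2+\epsilon(b-m_*)]$. Above it the flanks of a heap tend to lengthen. A wider heap, however, contains more long waves, which the impacts cannot sustain, and this costs an energy proportional to $\ell^4$. Neither pinning to a carrier pattern [3] nor feedback of the thickness on the damping [4] is needed, and the exponent $\alpha$ is arbitrary.

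Combining (3) and (9) gives the half-width of the oscillon in the range covered by the theorem:

$$
(k_c\ell_0)^3\simeq\frac{3\pi}{2}\,\frac{v_0-v_M}{v_c-v_M},
$$

where $v_c=D_1\Lambda_c$ is the impact velocity at onset. The material constants enter only through $k_c$, $v_c$ and $v_M$.

The result concerns an open but asymptotic parameter region, whose size we have not estimated. It requires $D_2\ll D_1$. The best fit of Ref. [11], $D_2/D_1=0.057$, has this ordering, but we claim neither that fit nor their numerical oscillon as a case of the theorem. At fixed plate acceleration, small $\nu$ also means high frequency, where a thin-layer description of real sand is doubtful. We have used pure impact driving, whereas their nonlinear runs included the phase of contact with the plate.

Two questions remain open. One is nonlinear stability on the infinite line, where long waves relax only diffusively. The other is whether the same mechanism supports a stable cone in two horizontal dimensions.
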